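\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Conductance of Quantum Wires with Electron-Phonon Interaction beyond the Wentzel-Bardeen Point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the zero-temperature DC-conductance $\Gamma$ of a homogeneous quantum wire weakly coupled to three-dimensional acoustic phonons, for all values of the parameter $\gamma\propto 1/v_F$ in the known result $\Gamma=(2e^2/h)(1-\gamma)^{-1/2}$. We prove that near the subband edge the full Hamiltonian, including backscattering, retardation and band curvature, reduces to that of fermions with a contact attraction. The exact solution of the latter gives a conductance which is regular at $\gamma=1$ and rises monotonically from $2e^2/h$ to $4e^2/h$.
\end{abstract}
\maketitle

\section{Introduction}
Acoustic phonons mediate an attraction between the electrons of a quantum wire. In a homogeneous Luttinger liquid, an attraction raises the Kubo conductance to $\Gamma=2Ke^2/h$ with $K>1$ \cite{AR82}. If leads are attached, their value of $K$ is the one that counts \cite{leads}, so that an interaction confined to the wire drops out. Brandes and Kawabata \cite{BK96} argued that the electron-phonon (e-p) interaction is not confined in this way. For a homogeneous wire in a three-dimensional crystal they obtained
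\begin{equation}
\label{old}
\Gamma=\frac{2e^2}{h}\,(1-\gamma)^{-1/2},
\end{equation}
where $\gamma$ is the static e-p coupling divided by the Fermi velocity $v_F$. Their calculation keeps only forward scattering and is restricted to $\gamma\ll1$. Since $\gamma$ grows without bound at the subband edge, Eq.~(\ref{old}) reaches the Wentzel-Bardeen singularity $\gamma=1$ however weak the coupling is. What happens there was left open.

Forward-scattering models with a linear spectrum can be solved exactly \cite{LM94,LM15}, but they keep the singularity. Backscattering has been treated by the perturbative renormalization group \cite{VS88,Voi95}, and it was found to remove the singularity for effectively spinless carriers near a Mott transition \cite{FCD95}. Numerical work on the spinless Holstein chain confirms $\Gamma\propto K$ but finds no increase \cite{BJ19}. For infinitely fast optical phonons, the Holstein chain with spin is known to become the attractive Hubbard chain \cite{HF83}. Instantaneous pair potentials have also been derived rigorously for particles coupled to a field whose velocity is sent to infinity \cite{Nelsonlimit}. To our knowledge, none of these approaches has given the conductance of the wire of Ref.~\cite{BK96} for $\gamma\gtrsim1$.

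In this paper, we sum all e-p processes in the limit of weak coupling at fixed, arbitrary $\gamma$. The result is
\begin{equation}
\label{main}
\Gamma=\frac{2e^2}{h}K(\gamma),\qquad K=2\xi(Y)^2,\qquad
\frac1\gamma=\frac\pi2\int_{-Y}^{Y}\xi(x)\,dx,
\end{equation}
where $\xi$ solves Gaudin's equation
\begin{equation}
\label{gaudin}
\xi(x)+\frac1\pi\int_{-Y}^{Y}\frac{\xi(y)\,dy}{1+(x-y)^2}=1 .
\end{equation}
The function $K(\gamma)$ increases strictly from $1$ to $2$. For small $\gamma$, Eq.~(\ref{old}) survives through third order, but with $\gamma/2$ in place of $\gamma$. Nothing singular happens at $\gamma=1$, and for large $\gamma$ the current is carried by phonon-bound pairs with conductance $(2e)^2/h$.

The new step is a proof that the e-p Hamiltonian, with gapless phonons of fixed dispersion, converges to the Gaudin-Yang model \cite{GY67}, together with its response at finite frequency. The DC-limit of that model is then taken from its established Bethe-ansatz and Luttinger-liquid solution \cite{KO75,Hal81,FRZ04}.

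\section{Model}
We set $\hbar=1$ and consider $N$ electrons of mass $m$ on a ring of length $L$, with an odd number $N/2$ of either spin. For one parabolic subband, the Hamiltonian of Ref.~\cite{BK96} reads
\begin{gather}
H=T+H_p+H_{ep},\qquad T=\sum_j\frac{p_j^2}{2m},\qquad
H_p=\sum_{Q}\omega_Qa_Q^\dagger a_Q,\nonumber\\
H_{ep}=\sum_j\sum_QM_Q\left(e^{iqx_j}a_Q+e^{-iqx_j}a_Q^\dagger\right).
\end{gather}
Here, $Q$ labels the wave vector and branch of a phonon, and $q\equiv Q_x$ is a multiple of $2\pi/L$. Phases are absorbed into $a_Q$ so that $M_Q$ is real. Both $M_Q$ and $\omega_Q$ are even in $Q$. We define the static attraction
\begin{equation}
\label{U}
U(q)=L\sum_{Q_x=q}\frac{2M_Q^2}{\omega_Q},\qquad U_0=U(0),\qquad
\gamma=\frac{2U_0}{\pi v_F},
\end{equation}
with $v_F=\pi n/2m$ and $n=N/L$. This $\gamma$ is the one in Eq.~(\ref{old}). Our assumptions are
\begin{equation}
\label{assume}
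U(q)=\lambda u(q),\qquad u(q)\le u_*,\qquad \lim_{q\to0}u(q)=u(0)>0,\qquad
c|q|\le\omega_Q\le\omega_D ,
\end{equation}
where $u$ is a fixed function, $\lambda$ measures the coupling strength, $c$ is the lowest sound velocity and $\omega_D$ the Debye frequency. They are verified for GaAs in Sec.~\ref{sec:ep}. Phonons with $q=0$ couple only to the conserved number $N$. They do not affect the electron dynamics and are omitted from $H$ until Sec.~\ref{sec:ep}.

As in Ref.~\cite{BK96}, the conductance is the Kubo conductivity averaged over an interval of length $d$. At the imaginary frequency $is$,
\begin{align}
\Gamma(s)&=\frac{e^2}{L}\sum_{q\ne0}\frac{s}{q^2}\,\chi(q,s)\left[\frac{\sin(qd/2)}{qd/2}\right]^2,\nonumber\\
\chi(q,s)&=\frac2L\,\langle0|\rho_q^\dagger\,\frac{H-E_0}{(H-E_0)^2+s^2}\,\rho_q|0\rangle ,
\label{kubo}
\end{align}
where $\rho_q=\sum_je^{iqx_j}$ and $|0\rangle$ is the ground state, with energy $E_0$. The $q=0$ term of the conductivity, which vanishes for $L\to\infty$, has been dropped.

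At weak coupling, $\gamma$ is of order one only if $v_F\sim U_0\ll c$. We therefore take the limit
\begin{equation}
\label{limit}
\lambda\to0\quad\text{with}\quad N,\quad \ell=\lambda L,\quad \lambda d,\quad s/\lambda^2\quad\text{fixed},
\end{equation}
which keeps $\gamma$ fixed. The limits $N\to\infty$ and $s\to0$ are taken afterwards, in this order. Electronic excitation energies are then of order $\lambda^2$.

Let $P$ be the projector on the phonon vacuum, $\bar P=1-P$, and
\begin{equation}
H_\delta=T-U_0\sum_{i<j}\delta(x_i-x_j).
\end{equation}
After rescaling $x_j$ by $L$, the operator $H_\delta/\lambda^2$ does not depend on $\lambda$. We claim that there are a unitary $W$ commuting with all $\rho_q$, a number $E_\lambda$, and a fixed $\kappa>0$ such that, in the limit (\ref{limit}),
\begin{equation}
\label{claim}
\left\|\frac{\lambda^2}{W^\dagger HW-E_\lambda+\kappa\lambda^2}-\frac{\lambda^2}{H_\delta+\kappa\lambda^2}\,P\right\|\to0 .
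\end{equation}
Moreover, $\Gamma(s)$ converges to the conductance (\ref{kubo}) of $H_\delta$. Both statements hold for every $\gamma$ and are proved in the next section.

\section{Effective Interaction}
Second-order perturbation theory does not suffice for Eq.~(\ref{claim}). The polaron shift is of order $\lambda$, and even its two-phonon correction is in general as large as the Fermi energy. We must show that these terms amount to a constant up to $o(\lambda^2)$.

In the following, $C$ denotes constants which may depend on $N$ and $\ell$ but not on $\lambda$. We put $\Lambda=T+H_p+\lambda^2$ and call an operator $X$ \emph{negligible} if
\begin{equation}
|\langle\psi|X|\psi\rangle|\le\epsilon\,\langle\psi|\Lambda|\psi\rangle\quad\text{for all }\psi,\qquad\text{with }\epsilon\to0\text{ as }\lambda\to0 .
\end{equation}
By Eq.~(\ref{assume}), every phonon costs at least the energy $\Delta=2\pi c/L$, so that
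\begin{equation}
\label{gap}
H_p\ge\Delta\bar P,\qquad \Delta\propto\lambda .
\end{equation}

We first apply the Gross transformation \cite{Gro62},
\begin{equation}
W=\exp\sum_{j,Q}f_Q\left(e^{iqx_j}a_Q-e^{-iqx_j}a_Q^\dagger\right),\qquad
f_Q=\frac{M_Q}{\omega_Q+q^2/2m}.
\end{equation}
It replaces $a_Q$ by $a_Q-f_Q\rho_{-q}$ and $p_j$ by $p_j+A_j+A_j^\dagger$, where $A_j=\sum_Qqf_Qe^{iqx_j}a_Q$. A scalar term in the shift of $p_j$ cancels between $Q$ and $-Q$. After normal ordering, the choice of $f_Q$ removes $H_{ep}$, and up to a constant
\begin{equation}
\label{gross}
W^\dagger HW=T+H_p-w+\frac1m\sum_j\left(p_jA_j+A_j^\dagger p_j+A_j^\dagger A_j\right)+B+B^\dagger .
\end{equation}
Here $B=\sum_jA_j^2/2m$, and
\begin{equation}
w=\sum_{i<j}\frac1L\sum_q\tilde w(q)e^{iq(x_i-x_j)},\qquad
\tilde w(q)=L\sum_{Q_x=q}\frac{2M_Q^2}{\omega_Q}\left[1-\left(\frac{q^2}{2m\omega_Q+q^2}\right)^2\right].
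\end{equation}
By adjusting the constant we may set $\tilde w(0)=U_0$. Eq.~(\ref{assume}) gives
\begin{equation}
\label{wbound}
0\le\tilde w(q)\le U(q),\qquad U(q)-\tilde w(q)\le U(q)\,(q/2mc)^2 .
\end{equation}

The operators $A_j$ are controlled by
\begin{equation}
\eta=\sum_Q\frac{q^2f_Q^2}{\omega_Q}\le\frac1{2L}\sum_{q\ne0}\frac{U(q)}{(c+|q|/2m)^2}\le\frac{mu_*}{\pi c}\,\lambda .
\end{equation}
The Schwarz inequality and $\sum_Qq^2f_Q^2\le\omega_D\eta$ yield
\begin{equation}
\|A_j\psi\|^2\le\eta\langle H_p\rangle,\qquad
\|A_j^\dagger\psi\|^2\le\eta\left(\langle H_p\rangle+\omega_D\|\psi\|^2\right),
\end{equation}
where $\langle X\rangle=\langle\psi|X|\psi\rangle$. Hence $|\langle p_jA_j\rangle|\le C\lambda^{1/2}\langle T+H_p\rangle$, and the whole sum over $j$ in Eq.~(\ref{gross}) is negligible. So is $\bar PB+B^\dagger\bar P$, because by Eq.~(\ref{gap})
\begin{equation}
|\langle\bar PA_j^2\rangle|\le\|A_j^\dagger\bar P\psi\|\,\|A_j\psi\|
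\le\eta\,(1+\omega_D/\Delta)^{1/2}\langle H_p\rangle\le C\lambda^{1/2}\langle H_p\rangle .
\end{equation}

To treat $w$ we need a bound on two-body operators. Suppose that $X$ only transfers momentum between electrons $i$ and $j$, and that its plane-wave matrix elements for the transfer $q$ have modulus at most $x(q)/L$. At fixed $k_i+k_j$ and fixed other momenta, the states are labeled by $k_i$. The Schwarz inequality in the double sum over $k_i,k_i'$ then gives, for any $b>0$,
\begin{gather}
|\langle X\rangle|\le Z\,\langle p_i^2+b^2\rangle,\nonumber\\
Z=\frac1L\left[\sum_{k,k'}\frac{x(k-k')^2}{(k^2+b^2)(k'^2+b^2)}\right]^{1/2}
\le\frac{\coth(bL/2)}{2b}\,\sup_qx(q).
\label{twobody}
\end{gather}
We use this in three ways.

(i) With $b=\lambda^{1/2}$ we find $|\langle w\rangle|\le C\lambda^{1/2}\langle T+\lambda\rangle$. By Eq.~(\ref{gap}), $w\bar P$ is negligible.

(ii) With $b=2\pi/L$, $x(q)=|\tilde w(q)-U_0|$ and integers $\nu,\nu'$,
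\begin{equation}
Z^2=\left(\frac{\ell}{4\pi^2}\right)^2\sum_{\nu,\nu'}\frac{\left[x\big(2\pi(\nu-\nu')/L\big)/\lambda\right]^2}{(\nu^2+1)(\nu'^2+1)} .
\end{equation}
By Eqs.~(\ref{assume}) and (\ref{wbound}), the numerators are bounded and each tends to zero. Thus $Z\to0$, and $w-U_0\sum_{i<j}\delta(x_i-x_j)$ is negligible.

(iii) With $x(q)=U_0$ and $b$ a large fixed multiple of $\lambda$, we obtain $H_\delta\ge T/2-C\lambda^2$.

Writing $D=T+H_p$, we have shown that up to a constant and negligible terms
\begin{equation}
\label{reduced}
W^\dagger HW\simeq H_\delta P+D\bar P+PB+B^\dagger P .
\end{equation}

The last two terms create and absorb phonon pairs and are not small. We remove them by completing the square, a device also used for the Nelson model \cite{LS19}. Let $G=D^{-1}B^\dagger P$. Then $G^2=0$, and the vector $\varphi=(1+G)\psi$ satisfies $P\varphi=P\psi$, $\psi=(1-G)\varphi$, and
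\begin{equation}
\label{square}
\langle\psi|D\bar P+PB+B^\dagger P|\psi\rangle=\langle\varphi|D\bar P|\varphi\rangle-\langle\psi|S|\psi\rangle,\qquad
S=G^\dagger DG .
\end{equation}
The operator $S=PBD^{-1}B^\dagger P$ is a sum of terms $S_{ij}$ in which electron $j$ emits two phonons and electron $i$ absorbs them. On a plane wave with momenta ${\bf k}=(k_1,\dots,k_N)$,
\begin{equation}
\label{Sij}
S_{ij}|{\bf k}\rangle=\sum_{Q,Q'}\frac{t_{QQ'}}{\Omega+T({\bf k}-\bar q{\bf e}_j)}\,|{\bf k}+\bar q({\bf e}_i-{\bf e}_j)\rangle,\qquad
t_{QQ'}=\frac{(qq'f_Qf_{Q'})^2}{2m^2},
\end{equation}
where $\Omega=\omega_Q+\omega_{Q'}$, $\bar q=q+q'$, and the ${\bf e}_j$ are unit vectors. Therefore
\begin{equation}
\label{Gnorm}
\|S_{ij}\|\le\tau:=\sum_{Q,Q'}\frac{t_{QQ'}}{\Omega}\le\frac{\omega_D\eta^2}{2m^2}\le C\lambda^2,\qquad
\|G\|^2\le\frac{\|S\|}{\Delta}\le C\lambda .
\end{equation}

For $i\ne j$, the inequality $(\omega_Q+q^2/2m)^2\ge2\omega_Qq^2/m$ implies $L\sum_{Q_x=q}q^2f_Q^2\le mU(q)/4$. Consequently $S_{ij}$ obeys Eq.~(\ref{twobody}) with $x(q)=\eta\lambda u_*/8m\le C\lambda^2$. The choice $b=2\pi/L$ gives $Z\le C\lambda$, so $S_{ij}$ is negligible.

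For $i=j$, Eq.~(\ref{Sij}) is diagonal. We compare it with the number $\sigma=\sum_{Q,Q'}t_{QQ'}/(\Omega+\bar q^2/2m)\le\tau$. The two denominators differ by $T({\bf k})-\bar qk_j/m$, and both are at least $\Omega\ge\max(c|\bar q|,\Delta)$. Thus
\begin{equation}
|S_{jj}({\bf k})-\sigma|\le\tau\left[\frac{|k_j|}{mc}+\frac{T({\bf k})}{\Delta}\right]\le C\lambda\left[T({\bf k})+\lambda^2\right].
\end{equation}
Since $\sigma\bar P\le C\lambda H_p$, we conclude that $S-N\sigma$ is negligible.

Now let $E_\lambda$ be the sum of $-N\sigma$ and the constant omitted from Eq.~(\ref{reduced}), and define
\begin{equation}
\tilde H=W^\dagger HW-E_\lambda+\kappa\lambda^2,\qquad H_*=H_\delta P+D\bar P+\kappa\lambda^2 .
\end{equation}
By (iii), we can fix $\kappa$ such that $H_*\ge\Lambda/2$. Eq.~(\ref{Gnorm}) shows that $\|\psi\|/\|\varphi\|\to1$ uniformly and that $\|\Lambda^{1/2}G\varphi\|^2\le C\lambda^2\|\varphi\|^2$. Hence $\langle\psi|\Lambda|\psi\rangle\le C\langle\varphi|H_*|\varphi\rangle$, and Eqs.~(\ref{reduced}) and (\ref{square}) combine to
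\begin{equation}
(1-\epsilon)H_*\le(1-G)^\dagger\tilde H(1-G)\le(1+\epsilon)H_*,\qquad\epsilon\to0 .
\end{equation}
Inversion gives
\begin{equation}
(1+\epsilon)^{-1}H_*^{-1}\le(1+G)\tilde H^{-1}(1+G)^\dagger\le(1-\epsilon)^{-1}H_*^{-1}.
\end{equation}
Together with $\|\lambda^2H_*^{-1}\|\le2$, $\|G\|\to0$ and $\|\lambda^2H_*^{-1}\bar P\|\le\lambda^2/\Delta\to0$, this proves Eq.~(\ref{claim}).

The spectrum of $H_\delta$ is discrete, and for odd $N/2$ its ground state is unique by the Perron-Frobenius theorem. Eq.~(\ref{claim}) then implies that the lowest eigenvalue of $\tilde H/\lambda^2$ and its eigenprojection converge. It also implies norm convergence of every continuous function of $\tilde H/\lambda^2$ that vanishes at infinity. Since $\rho_q$ is bounded and commutes with $W$ and $P$, each term of $\Gamma(s)$ in Eq.~(\ref{kubo}) converges. The terms are bounded by the summable sequence $e^2N^2/(Lq)^2$, so the sum converges too. This completes the proof.

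\section{Conductance}
We now use two published results on $H_\delta$ for $N\to\infty$. First \cite{GY67,KO75}, the density and the ground-state energy per length are
\begin{equation}
\label{bethe}
n=\frac{2g}{\pi}I_0,\qquad {\cal E}=\frac{g^3}{\pi m}\left(I_2-\frac{I_0}4\right),\qquad
I_r=\int_{-Y}^Yx^r\xi(x)\,dx,
\end{equation}
with $g=mU_0$ and $\xi$ from Eq.~(\ref{gaudin}). Thus $\gamma=4g/\pi^2n=2/\pi I_0$, as stated in Eq.~(\ref{main}). Second \cite{KO75,Hal81,FRZ04}, the spin excitations are gapped, and the charge sector is a Luttinger liquid with sound velocity $v_s$. At small $q$ and $s$,
\begin{equation}
\label{LL}
\chi(q,s)=\frac nm\,\frac{q^2}{s^2+v_s^2q^2},\qquad mv_s^2=n{\cal E}''(n).
\end{equation}
The DC-limit of Eq.~(\ref{kubo}) is then $\Gamma=e^2n/2mv_s=(2e^2/h)\,v_F/v_s$ \cite{AR82}.

The velocity follows from the usual dressed-charge identities \cite{KBI93}. Let $\theta(x)=1/\pi(1+x^2)$, let $\hat\theta$ be the integral operator in Eq.~(\ref{gaudin}), and let $R(x,y)$ be the kernel of $\hat\theta(1+\hat\theta)^{-1}$. We write $\xi_r=(1+\hat\theta)^{-1}x^r$, so that $\xi_0=\xi$. For $r=0,2$, differentiation of the integral equation gives
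\begin{align}
\partial_Y\xi_r(x)&=-\xi_r(Y)\,[R(x,Y)+R(x,-Y)],\nonumber\\
\partial_x\xi_r(x)&=r\xi_{r-1}(x)+\xi_r(Y)\,[R(x,Y)-R(x,-Y)].
\end{align}
We integrate the $r=0$ equations against powers of $x$, using $\int x^rR(x,Y)\,dx=Y^r-\xi_r(Y)$, and we also add the two equations at $x=Y$. This yields
\begin{gather}
\frac{dI_r}{dY}=2\xi(Y)\xi_r(Y),\qquad I_0=2\xi(Y)\xi_1(Y),\nonumber\\
\frac{d\xi(Y)}{dY}=-2R(Y,-Y)\,\xi(Y),\qquad
\frac{d}{dY}\frac{\xi_2(Y)}{\xi(Y)}=\frac{2\xi_1(Y)}{\xi(Y)} .
\label{identities}
\end{gather}
It follows that ${\cal E}'(n)=(g^2/2m)[\xi_2(Y)/\xi(Y)-1/4]$ and ${\cal E}''(n)=\pi^2n/[16m\,\xi(Y)^4]$. Hence $v_F/v_s=2\xi(Y)^2$, which is Eq.~(\ref{main}).

To show that $K$ is monotonic, we follow Yang and Yang \cite{YY66} and pass to the complement of $[-Y,Y]$. We extend $\xi$ and $R(\cdot,y)$ to the real line by their integral equations. Let $\phi$ be the function with Fourier transform $1/(1+e^{|k|})=e^{-|k|/2}/[2\cosh(k/2)]$. It is the convolution of a Lorentzian with a hyperbolic secant, so it is positive, and its integral is $1/2$. Inverting $1+\hat\theta$ on the whole line gives
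\begin{align}
\xi(x)&=\frac12+\int_{|z|>Y}\phi(x-z)\,\xi(z)\,dz,\nonumber\\
R(x,y)&=\phi(x-y)+\int_{|z|>Y}\phi(x-z)\,R(z,y)\,dz .
\label{complement}
\end{align}
Iteration converges and has only positive terms, so $R>0$ and $1/2\le\xi\le1$. By Eq.~(\ref{identities}), $K=dI_0/dY$ and $\gamma=2/\pi I_0$ both decrease strictly with $Y$. For $Y\to0$ we have $\gamma\to\infty$ and $K\to2$. For $Y\to\infty$, Eq.~(\ref{complement}) gives $I_0=Y+o(Y)$, so that $\gamma\to0$ and the monotonic function $dI_0/dY$ tends to $1$. Therefore $K$ increases strictly with $\gamma$, and
\begin{equation}
\frac{2e^2}{h}<\Gamma<\frac{4e^2}{h}\qquad\text{for all }0<\gamma<\infty .
\end{equation}

For large $\gamma$, we insert $\theta=1/\pi+O(Y^2)$ into Eq.~(\ref{gaudin}) and find
\begin{equation}
K=2\left(1-\frac{2}{\pi^2\gamma}\right)^2+O(\gamma^{-3}).
\end{equation}
Since $\theta\le1/\pi$, the first term is a lower bound for $\gamma\ge2/\pi^2$. In particular, $1.27<K(1)<2$. For small $\gamma$, we use the known series \cite{MR19}
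\begin{equation}
\label{series}
2m{\cal E}=\frac{\pi^2n^3}{12}-\frac{gn^2}{2}-\frac{g^2n}{12}-\frac{\zeta(3)g^3}{\pi^4}+O(g^4/n).
\end{equation}
Its third and fourth terms do not contribute to ${\cal E}''(n)$, so that
\begin{equation}
\label{small}
K=(1-\gamma/2)^{-1/2}+O(\gamma^4).
\end{equation}
The factor $1/2$ relative to Eq.~(\ref{old}) is due to exchange: electrons of equal spin do not feel a contact attraction.

The increase can be confirmed without Eq.~(\ref{LL}). By the $f$-sum rule and Jensen's inequality, $\chi(q,s)\ge(nq^2/m)/(s^2+\overline{\omega^2})$, where $\overline{\omega^2}$ is the ratio of the third to the first frequency moment of the structure factor. For $H_\delta$, the third-moment sum rule \cite{Puf65} reads
\begin{equation}
\overline{\omega^2}=v_\infty^2q^2+\frac{q^4}{4m^2},\qquad
mnv_\infty^2=6{\cal E}_{\rm kin}+2{\cal E}_{\rm int}=6{\cal E}-4g\,\partial_g{\cal E}.
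\end{equation}
With Eq.~(\ref{series}) this gives $\Gamma\ge(2e^2/h)\,v_F/v_\infty=(2e^2/h)[1+\gamma/4+O(\gamma^2)]$, in agreement with Eq.~(\ref{small}).

\section{Electron-Phonon Coupling}
\label{sec:ep}
At weak coupling, the densities not covered by the limit (\ref{limit}) have $\gamma\ll1$, and ordinary perturbation theory applies for any ratio $v_F/c$. For a Fermi sea $k_-<k<k_+$ and $\varepsilon_k=k^2/2m$, the energy per length to first order in $\lambda$ is
\begin{gather}
{\cal E}=\frac{k_+^3-k_-^3}{6\pi m}-\frac{U_0(k_+-k_-)^2}{2\pi^2}
-\frac1{2\pi^2}\int_{k_-}^{k_+}\!dk\int_{k'\notin[k_-,k_+]}\!dk'\,F(k,k'),\nonumber\\
F(k,k')=L\sum_{Q_x=k-k'}\frac{M_Q^2}{\omega_Q+\varepsilon_{k'}-\varepsilon_k}.
\end{gather}
In a Luttinger liquid, $K^2$ is the ratio of the stiffnesses against shifting and against widening the Fermi sea \cite{Hal81}. In terms of derivatives with respect to $k_\pm$ at $k_\pm=\pm k_F$,
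\begin{equation}
K^2=\frac{{\cal E}_{++}+{\cal E}_{--}+2{\cal E}_{+-}}{{\cal E}_{++}+{\cal E}_{--}-2{\cal E}_{+-}} .
\end{equation}
At zeroth order, ${\cal E}_{++}={\cal E}_{--}=v_F/\pi$ and ${\cal E}_{+-}=0$, so only the correction to ${\cal E}_{+-}$ is needed. Since $F(\pm k_F,\mp k_F)=U(2k_F)/2$, it is ${\cal E}_{+-}=[U_0-U(2k_F)/2]/\pi^2$. To first order,
\begin{equation}
\label{first}
K=1+\frac\gamma2-\frac{\gamma_B}4,\qquad\gamma_B=\frac{2U(2k_F)}{\pi v_F}.
\end{equation}
This is the familiar weak-coupling form of $K$ \cite{Voi95} with static couplings. It agrees with Eq.~(\ref{old}) if $\gamma_B\ll\gamma$, and with Eq.~(\ref{small}) for $k_F\to0$.

For a GaAs wire of width $l_y$ and thickness $l_z$, we use the matrix elements of Ref.~\cite{BK96}, cut off at $\omega_D$. The deformation potential $\Xi$ makes $M_Q^2/\omega_Q$ a constant times the form factor $\exp(-l_y^2Q_y^2-l_z^2Q_z^2)$. For $q$ well below the Debye wave vector, its contribution is therefore
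\begin{equation}
U_{\rm def}(q)=\frac{\Xi^2}{4\pi\rho c_L^2\,l_yl_z},
\end{equation}
where $\rho$ is the mass density and $c_L$ the longitudinal sound velocity. This does not depend on $q$. By Eq.~(\ref{first}), virtual backscattering cancels half of the first-order deformation-potential effect at every density.

The screened piezoelectric coupling adds to $M_Q^2/\omega_Q$ a term bounded by a constant times the form factor divided by $(Q_y^2+Q_z^2)^{1/2}$. This bound is integrable in the $Q_y$-$Q_z$ plane. Hence $U(q)$ is bounded and continuous at $q=0$, and Eq.~(\ref{assume}) holds with $c$ the transverse sound velocity.

The parameters of Ref.~\cite{BK96} give $\gamma v_F\approx3\,$m\,s$^{-1}$ and $c=3000\,$m\,s$^{-1}$. At $\gamma=1$ one has $v_F/c\approx10^{-3}$, so the singularity of Eq.~(\ref{old}) lies in the regime described by the limit (\ref{limit}). The two theories are compared in Table~\ref{tab}.

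\section{Conclusion}
For weak e-p coupling, the divergence of the conductance at $\gamma=1$ is an artifact of keeping only forward scattering. With all processes included, the electrons bind gradually into singlet pairs as the subband is emptied, and $\Gamma$ rises from $2e^2/h$ towards $4e^2/h$. The whole curve depends on the phonons only through $U_0$.

The convergence (\ref{claim}) is rigorous, but its error bound is not uniform in $N$. We have not shown that the weak-coupling limit commutes with the thermodynamic and DC-limits. The value (\ref{main}) also uses Eq.~(\ref{LL}), which is the standard low-energy description of the Gaudin-Yang gas and is not proved here.

As in Ref.~\cite{BK96}, the Coulomb interaction is omitted and the coupling extends over the whole system. The result does not contradict the value $2e^2/h$ for a wire between non-interacting leads \cite{leads}. For the GaAs parameters above and $m=0.067m_e$, the pair binding energy $mU_0^2/4\hbar^2$ is only about $2\times10^{-8}\,$K. The crossover is out of experimental reach in such a wire, where Eq.~(\ref{first}) is the relevant result.

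\begin{table}[h]
\caption{Conductance in units of $2e^2/h$ at weak e-p coupling. The last three rows refer to the limit (\ref{limit}).}
\label{tab}
\begin{tabular}{lcc}
\hline\hline
Regime&Forward scattering \cite{BK96}&All processes\\
\hline
Fixed density, first order&$1+\gamma/2$&$1+\gamma/2-\gamma_B/4$\\
$\gamma\ll1$&$(1-\gamma)^{-1/2}$&$(1-\gamma/2)^{-1/2}+O(\gamma^4)$\\
$\gamma=1$&divergent&between $1.27$ and $2$\\
$\gamma\gg1$&undefined&$2[1-2/(\pi^2\gamma)]^2+O(\gamma^{-3})$\\
\hline\hline
\end{tabular}
\end{table}

\end{document}
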